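\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bfp}{\boldsymbol{p}}
\newcommand{\bfq}{\boldsymbol{q}}
\newcommand{\J}{J^{(\alpha)}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcSh}{\widehat{\mathcal{S}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\sign}{sign}

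\title[A short proof of the Jack super nabla formula]{A short proof of the formula for the Jack super nabla operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ben Dali's formula expressing the dehomogenized Jack super nabla operator as an exponential in the Chapuy--Do\l{}\k{e}ga and Nazarov--Sklyanin operators. The same argument yields all the Heisenberg relations between these operators.

The key step is to take adjoints and pass to finitely many variables. The Chapuy--Do\l{}\k{e}ga series then becomes a sum of logarithms in the Dunkl operators, and both results reduce to a Dunkl version of the identity $[\log(1+\partial_x),\,x(1+\partial_x)]=1$. Nothing is assumed about Jack polynomials beyond their definition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Jack super nabla operator}
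Let $\J_\lambda(\bfp)$ be the Jack polynomial of a partition $\lambda$, written in the power-sum variables $\bfp=(p_1,p_2,\dots)$, and let $\bfq=(q_1,q_2,\dots)$ be a second alphabet. Motivated by an operator of Bergeron, Haglund, Iraci and Romero on Macdonald polynomials \cite{BHIR}, Ben Dali \cite{BD25} considered the linear map
$$\nabla(\bfp,\bfq):\ \J_\lambda(\bfp)\longmapsto\J_\lambda(\bfp)\J_\lambda(\bfq),$$
together with its \emph{dehomogenization}
\begin{equation}\label{eq:def_G}
\mcG(\bfp,\bfq):=e^{\partial/\partial p_1}\,e^{\partial/\partial q_1}\,\nabla(\bfp,\bfq)\,e^{-\partial/\partial p_1}.
\end{equation}
In the power-sum basis, the matrix entries of $\nabla$ are the coefficients of the Matching-Jack conjecture of Goulden and Jackson \cite{GJ}, and those of $\mcG$ are the structure coefficients of Jack characters; see \cite[Section 6]{BD25}.

\subsection{The Heisenberg relations and the exponential formula}
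Ben Dali described $\mcG$ by means of explicit differential operators $\{\mcC_\ell\}_{\ell\in\ZZ}$, whose definitions are given in Section~\ref{sec:diff}. For $\ell\geq0$ they are the operators of Chapuy and Do\l{}\k{e}ga \cite{CD}, in the form used in \cite{BDD}. For $\ell<0$ they are obtained from the operators of Nazarov and Sklyanin \cite{NS} by dehomogenizing and taking a logarithm. The purpose of this paper is to give a simpler proof of the following two theorems.

\begin{thm}[{Heisenberg relations, \cite[Theorem 1.1]{BD25}}]\label{thm:Heis}
For all nonzero integers $\ell$ and $m$,
$$[\mcC_m,\mcC_\ell]=\delta_{\ell,-m}\sign(\ell)
\qquad\text{and}\qquad
[\mcC_0,\mcC_\ell]=\begin{cases}(\ell+1)\,\mcC_{\ell+1}&\text{if }\ell\geq-1,\\ \ell\,\mcC_{\ell+1}&\text{if }\ell\leq-2.\end{cases}$$
\end{thm}

\begin{thm}[{Exponential formula, \cite[Theorem 1.2]{BD25}}]\label{thm:main}
As operators on symmetric functions in the alphabet $\bfp$,
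\begin{equation}\label{eq:main}
\mcG(\bfp,\bfq)=\exp\Bigg(\sum_{\ell\geq1}\mcC_\ell(\bfq)\,\mcC_{-\ell}(\bfp)\Bigg).
\end{equation}
Consequently, on homogeneous functions of degree $n$, the operator $\nabla(\bfp,\bfq)$ is the part of this exponential of degree $0$ in $\bfp$ and degree $n$ in $\bfq$.
\end{thm}

\subsection{Comparison with the original proof}
The only earlier proof known to us is that of \cite{BD25}. It takes place in the algebra of shifted symmetric functions, and it imports four substantial results:
\begin{itemize}
\item the construction of Jack characters from the operators $\mcC_\ell$, which is the core of the proof of positivity in Lassalle's conjecture by Ben Dali and Do\l{}\k{e}ga \cite{BDD};
\item the relations of Theorem~\ref{thm:Heis} with nonnegative indices \cite[Theorem 6.6]{BDD}, obtained by a long computation with additional catalytic variables;
\item the diagonalization of the Nazarov--Sklyanin operators, with their eigenvalues \cite[Theorem 2]{NS};
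\item a system of differential equations which characterizes $\mcG$ \cite{BD24}.
\end{itemize}
We assume none of these, and we do not use shifted symmetric functions. The only result that we take for granted is the existence of Jack polynomials.

Our starting point is that the adjoints of the operators are simple in $N$ variables. Let $D_1,\dots,D_N$ be the Dunkl operators, and let $s_{ij}$ exchange $x_i$ and $x_j$. The adjoint of $\sum_{\ell\geq0}N^\ell\mcC_\ell$ acts as
$$H=-\frac1\alpha\sum_{j}\log(1+D_j).$$
Up to a binomial transform, the adjoints of the dehomogenized Nazarov--Sklyanin operators act as the power sums of
$$X_i=x_i(1+D_i)+\sum_j s_{ij}.$$
Since $[x_i,H]=(1+D_i)^{-1}$, we have $[X_i,H]=1$, and this gives all the commutators $[\mcC_{-m},\mcC_\ell]$ with $m>0$ and $\ell\geq0$. Both theorems then follow because a joint eigenvector of the operators $\mcC_{-m}$ is determined by its eigenvalues and its constant term. The eigenvalues themselves are never computed.

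\subsection{Connection to earlier work on Dunkl operators}
The tools of Section~\ref{sec:Dunkl} are known, and we include their short proofs so that the whole argument can be checked here. The operators $D_i$ and their commutativity are due to Dunkl \cite{Du}. The passage from a catalytic variable to $N$ variables, and the way back by polynomiality in $N$, is the method of \emph{Dunkl operators at infinity} of Sergeev and Veselov \cite[Section 2]{SV}; see \cite{SV2} for the version with $x_iD_i$. The sums $\sum_i(x_iD_i)^k$ are the Heckman--Polychronakos operators. Their spectrum was computed by Dunkl and Gorin \cite{DG}, and Thibon \cite{Th} recently applied them to the operators of multiplication by Jack characters. For $N=1$, the relation $[X_i,H]=1$ is, up to normalization, the one between the raising and lowering operators of the exponential polynomials in umbral calculus \cite{Ro}.

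What appears to be new is the identification of the adjoint Chapuy--Do\l{}\k{e}ga series with $H$, and the resulting derivation of the two theorems.

\subsection{Outline of the paper}
Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:diff} contains the definition of the operators $\mcC_\ell$ and the uniqueness of their joint eigenvectors. Dunkl operators enter in Section~\ref{sec:Dunkl}, and the two theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prel}

\subsection{Symmetric functions and operators}
We use the notation of \cite{Mac} for partitions and symmetric functions. Let $\mcS=\QQ(\alpha)[p_1,p_2,\dots]$, graded by $\deg p_j=j$, and let $\mcSh=\QQ(\alpha)\llbracket p_1,p_2,\dots\rrbracket$ be its completion. The symbol $\perp$ denotes adjoints for the scalar product
$$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda,\mu}\,z_\lambda\,\alpha^{\ell(\lambda)},\qquad\text{so that}\qquad p_j^\perp=\alpha j\frac{\partial}{\partial p_j}.$$

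By an \emph{operator on $\mcSh$} we mean a sum $\mcO=\sum_{d\geq d_0}\mcO_d$ with $d_0\in\ZZ$, where the \emph{term of degree $d$}, denoted $\mcO_d$, is an endomorphism of $\mcS$ which raises degrees by exactly $d$. These operators form an algebra, and each of them is determined by its restriction to $\mcS$. The adjoint $\mcO^\perp:=\sum_d\mcO_d^\perp$ maps $\mcS$ to $\mcS$ and determines $\mcO$. As usual, taking adjoints reverses products.

\subsection{Jack polynomials}
Let $\leq$ be the dominance order on partitions of a given size, let $m_\mu$ be the monomial symmetric functions, and put $V_\lambda:=\Span\{m_\mu:\mu\leq\lambda\}$. By definition \cite[Theorem 1.1]{St}, the Jack polynomials are the orthogonal basis of $\mcS$ such that, for $\lambda\vdash n$,
$$\J_\lambda\in V_\lambda\qquad\text{and}\qquad[m_{1^n}]\J_\lambda=n!.$$
Counting dimensions, we see that $V_\lambda=\Span\{\J_\mu:\mu\leq\lambda\}$. Since $[m_{1^n}]p_\mu=n!\,\delta_{\mu,1^n}$, the normalization says that $[p_1^n]\J_\lambda=1$. Hence the functions
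$$\mcJ_\lambda(\bfp):=e^{\partial/\partial p_1}\cdot\J_\lambda(\bfp)=\J_\lambda(p_1+1,p_2,p_3,\dots)$$
form a basis of $\mcS$ and have constant term $1$. In this basis, \eqref{eq:def_G} reads
\begin{equation}\label{eq:G_J}
\mcG(\bfp,\bfq)\cdot\mcJ_\lambda(\bfp)=\mcJ_\lambda(\bfp)\,\mcJ_\lambda(\bfq).
\end{equation}

\section{Differential operators}\label{sec:diff}

\subsection{Chapuy--Do\l{}\k{e}ga operators}
The definitions in this section are those of \cite[Section 4]{BD25}.\footnote{There, $\iota$ and $\pi$ are written $y_0$ and $\partial/\partial y_0$, and $\pi\Lambda_Y$ is written $\Theta_Y$. The sum defining $Y_+$ in \cite{BD25} must be read as starting at $i=0$, as the examples and proofs of that paper show.} On the space $\mcS_Y:=\bigoplus_{k\geq0}y_k\mcS$, graded by $\deg y_k=k$, set $Y_\pm(y_kf):=y_{k\pm1}f$, with $y_{-1}:=0$, and
\begin{equation}\label{eq:Lambda}
\Lambda_Y(y_kf):=\sum_{j\geq1}y_{k+j}\,p_j^\perp f+\sum_{j=1}^{k}y_{k-j}\,p_jf+(\alpha-1)k\,y_kf.
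\end{equation}
Let $\iota:\mcS\to\mcS_Y$ be the multiplication by $y_0$, and let $\pi:\mcS_Y\to\mcS$ extract the coefficient of $y_0$. The maps $\Lambda_Y$, $\iota$ and $\pi$ preserve the degree, $Y_\pm$ has degree $\pm1$, and
\begin{equation}\label{eq:shift}
\pi Y_+=0,\qquad Y_-\iota=0,\qquad Y_+Y_-+\iota\pi=1.
\end{equation}
For the scalar product $\langle y_kf,y_lg\rangle:=\delta_{k,l}\langle f,g\rangle$, the first two sums of \eqref{eq:Lambda} are adjoint to each other. Thus
\begin{equation}\label{eq:adj}
\Lambda_Y^\perp=\Lambda_Y,\qquad Y_+^\perp=Y_-,\qquad\iota^\perp=\pi.
\end{equation}

Let $u$ be a parameter and put $L_u:=\Lambda_Y+u$. The operators $\mcC_\ell$ with $\ell\geq0$ are defined by
\begin{equation}\label{eq:C_pos}
\mcC(u)=\sum_{\ell\geq0}u^\ell\,\mcC_\ell:=\sum_{n\geq1}\frac{(-1)^n}{\alpha n}\,\pi\Lambda_Y(Y_+L_u)^n\iota.
\end{equation}
The $n$-th summand raises the degree by $n$ and is a polynomial in $u$ of degree at most $n$. Hence all the terms of $\mcC_\ell$ have degree at least $\max(\ell,1)$.

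\subsection{Nazarov--Sklyanin operators}
For $k\geq0$, the Nazarov--Sklyanin operator and its dehomogenized version are
$$\mcN_k:=\pi\Lambda_Y^k\iota,\qquad\tN_k:=e^{\partial/\partial p_1}\mcN_k\,e^{-\partial/\partial p_1}=\pi(\Lambda_Y+Y_-)^k\iota.$$
The last equality holds because the conjugation replaces multiplication by $p_1$ with multiplication by $p_1+1$ in \eqref{eq:Lambda}. We have $\tN_0=1$ and $\tN_1=0$, and the operators with negative index are defined by
\begin{equation}\label{eq:C_neg}
\sum_{m\geq1}(-1)^m\,\mcC_{-m}\,v^{m+1}:=\log\Bigg(\sum_{k\geq0}\tN_k\,v^k\Bigg).
\end{equation}
They preserve $\mcS$. They also satisfy $\mcC_{-m}\cdot1=0$, since $\Lambda_Y$ and $Y_-$ both kill $y_0$.

\begin{lem}\label{lem:unique}
Let $f\in\mcSh$ have constant term $0$. If there are scalars $c_m$ such that $\mcC_{-m}\cdot f=c_mf$ for all $m\geq1$, then $f=0$.
\end{lem}
\begin{proof}
We first find the lowest term of $\mcC_{-m}$, as in \cite[Proposition 4.9]{BD25}. Since $Y_-\iota=0$, the lowest term of $\tN_k$ for $k\geq2$ is $\pi Y_-^{k-1}\Lambda_Y\iota=p_{k-1}^\perp$, of degree $1-k$. A product $\tN_{k_1}\cdots\tN_{k_r}$ with $k_1+\dots+k_r=m+1$ therefore only has terms of degree at least $r-m-1$, and \eqref{eq:C_neg} gives
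$$\mcC_{-m}=(-1)^mp_m^\perp+\text{terms of degree greater than }{-m}.$$
Suppose that $f\neq0$, and let $f_d$, with $d\geq1$, be its lowest nonzero homogeneous component. In degree $d-m$, the equation $\mcC_{-m}\cdot f=c_mf$ says that $p_m^\perp f_d=0$. All the partial derivatives of $f_d$ vanish, which is absurd.
\end{proof}

\section{Dunkl operators}\label{sec:Dunkl}

\subsection{Commutation relations}
Fix $N\geq1$. On $\QQ(\alpha)[x_1,\dots,x_N]$, let $s_{ij}$ be the exchange of $x_i$ and $x_j$, with $s_{ii}:=1$. The \emph{Dunkl operators} are
$$D_i:=\alpha\frac{\partial}{\partial x_i}+\sum_{j\neq i}\frac{1}{x_i-x_j}(1-s_{ij}),\qquad1\leq i\leq N.$$
They lower the degree by one, so any power series in them acts on polynomials. Directly from the definition, we have $\sigma D_i=D_{\sigma(i)}\sigma$ for every permutation $\sigma$, and
\begin{equation}\label{eq:Dx}
[D_i,x_i]=\alpha+\sum_{j\neq i}s_{ij},\qquad[D_j,x_i]=-s_{ij}\quad\text{for }j\neq i.
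\end{equation}
The next lemma is classical. For its first part, due to Dunkl \cite{Du}, we follow the argument of \cite[Section 2.5]{EM}.

\begin{lem}\label{lem:Dunkl}
The operators $D_i$ commute, and $\big[\sum_jD_j^n,\,x_i\big]=\alpha nD_i^{n-1}$ for $n\geq1$.
\end{lem}
\begin{proof}
For $i\neq j$, write $[[D_i,D_j],x_k]=[[D_i,x_k],D_j]+[D_i,[D_j,x_k]]$ and apply \eqref{eq:Dx}. If $k\notin\{i,j\}$, both terms vanish. Otherwise their sum is $\pm[s_{ij},D_i+D_j]=0$. So $[D_i,D_j]$ commutes with every $x_k$. As it kills $1$, it is zero.

Next, with sums over $a,b\geq0$ such that $a+b=n-1$, the Leibniz rule gives
$$[D_i^n,x_i]=\alpha nD_i^{n-1}+\sum_{j\neq i}\sum_{a,b}D_i^aD_j^b\,s_{ij},\qquad[D_j^n,x_i]=-\sum_{a,b}D_j^aD_i^b\,s_{ij}\quad(j\neq i).$$
When these are added, the terms containing $s_{ij}$ cancel.
\end{proof}

\subsection{The catalytic operators in \texorpdfstring{$N$}{N} variables}
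Let $\varphi$ be the algebra morphism on $\mcS$ sending $p_j$ to $x_1^j+\dots+x_N^j$. It is injective in degrees at most $N$. For $1\leq i\leq N$, define a linear map $\varphi_i$ on $\mcS_Y$ and an operator $\xi_i$ on polynomials by
$$\varphi_i(y_kf):=x_i^k\,\varphi(f),\qquad\xi_i:=x_iD_i+\sum_{j=1}^Ns_{ij}.$$
Note that $\varphi_i\iota=\varphi$, that $\varphi_iY_+=x_i\varphi_i$, and that $s_{ij}\varphi_i=\varphi_j$. The first two identities below are, in our notation, those of \cite[Section 2]{SV}.

\begin{lem}\label{lem:dict}
With $L_N=\Lambda_Y+N$, we have
$$\varphi\,\pi L_N=\sum_{i=1}^N\varphi_i,\qquad\varphi_i\,Y_-L_N=D_i\,\varphi_i,\qquad\varphi_i\,L_N=\xi_i\,\varphi_i.$$
\end{lem}
\begin{proof}
Put $p_0:=N$. Then $L_N$ is given by \eqref{eq:Lambda} with the second sum starting at $j=0$. In particular $\pi L_N(y_kf)=p_kf$ for all $k\geq0$, which is the first identity.

For the second one, we use
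$$\alpha\frac{\partial\varphi(f)}{\partial x_i}=\sum_{j\geq1}x_i^{j-1}\varphi(p_j^\perp f),\qquad
\sum_{l\neq i}\frac{x_i^k-x_l^k}{x_i-x_l}=\sum_{j=0}^{k-1}x_i^{k-j-1}\varphi(p_j)-kx_i^{k-1}.$$
As $\varphi(f)$ is symmetric, these give
$$D_i\big(x_i^k\varphi(f)\big)=\sum_{j\geq1}x_i^{k+j-1}\varphi(p_j^\perp f)+\sum_{j=0}^{k-1}x_i^{k-j-1}\varphi(p_jf)+(\alpha-1)k\,x_i^{k-1}\varphi(f),$$
which is $\varphi_iY_-L_N(y_kf)$. Finally, by \eqref{eq:shift} and the first two identities,
\[\varphi_iL_N=\varphi_i(Y_+Y_-+\iota\pi)L_N=x_iD_i\varphi_i+\sum_j\varphi_j=\xi_i\varphi_i.\qedhere\]
\end{proof}

\subsection{Action on Jack polynomials}
The following proposition is the qualitative part of the theorem of Nazarov and Sklyanin \cite{NS}. We obtain it from the standard argument that a triangular self-adjoint operator is diagonal; compare \cite[Section VI.4]{Mac}.

\begin{prop}\label{prop:diag}
For every partition $\lambda$ and every $m\geq1$, there is a scalar $c_m(\lambda)$ such that $\mcC_{-m}\cdot\mcJ_\lambda=c_m(\lambda)\,\mcJ_\lambda$.
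\end{prop}
\begin{proof}
By the definition of $\mcC_{-m}$, it suffices to show that $\J_\lambda$ is an eigenvector of each $\mcN_k$. Take $N>|\lambda|$, and let $W$ be the span of the monomials $x^a$ of degree $|\lambda|$ such that
$$\sum_{i\in I}a_i\leq\lambda_1+\dots+\lambda_{|I|}\qquad\text{for all }I\subseteq\{1,\dots,N\}.$$
A homogeneous $f\in\mcS$ of degree $|\lambda|$ lies in $V_\lambda$ if and only if $\varphi(f)\in W$. The conditions on $a$ are convex and invariant under permutations, and every exponent occurring in $x_i(x^a-s_{ij}x^a)/(x_i-x_j)$ lies on the segment from $a$ to $s_{ij}a$. Hence each $\xi_i$ preserves $W$.

By Lemma~\ref{lem:dict}, $\varphi\,\pi L_N^{k+1}\iota=\sum_i\xi_i^k\,\varphi$ for $k\geq0$. So all the operators $\pi L_N^k\iota$ preserve $V_\lambda$. The same holds for $\mcN_k=\pi(L_N-N)^k\iota$, which is a linear combination of them.

It follows that $\langle\mcN_k\J_\lambda,\J_\mu\rangle=0$ unless $\mu\leq\lambda$. By \eqref{eq:adj}, $\mcN_k$ is self-adjoint, so this scalar product also vanishes unless $\lambda\leq\mu$. It is thus zero for all $\mu\neq\lambda$.
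\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The mixed commutators}
For $k\geq0$, consider the binomial transform
$$\mcA_k(u):=\pi(L_u+Y_-)^k\iota=\sum_{j=0}^k\binom kju^{k-j}\,\tN_j.$$
The key identity is the following.

\begin{thm}\label{thm:key}
For every $k\geq0$, we have $[\mcC(u),\mcA_{k+1}(u)]=k\,\mcA_k(u)$.
\end{thm}
\begin{proof}
The case $k=0$ is clear since $\mcA_1(u)=u$, so let $k\geq1$. Because $\pi Y_+=0$, we may replace $\pi\Lambda_Y$ by $\pi L_u$ in \eqref{eq:C_pos}, and we have $\pi(L_u+Y_+)=\pi L_u$. Taking adjoints with \eqref{eq:adj}, we get, for $r\geq0$,
$$\mcC(u)^\perp=\sum_{n\geq1}\frac{(-1)^n}{\alpha n}\,\pi L_u(Y_-L_u)^n\iota,\qquad\mcA_{r+1}(u)^\perp=\pi L_u(L_u+Y_+)^r\iota.$$
Now set $u=N$. Lemma~\ref{lem:dict} turns these formulas into
\begin{equation}\label{eq:HX}
\varphi\,\mcC(N)^\perp=H\varphi,\qquad\varphi\,\mcA_{r+1}(N)^\perp=\sum_{i=1}^NX_i^r\,\varphi,
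\end{equation}
where
$$H:=\sum_{n\geq1}\frac{(-1)^n}{\alpha n}\sum_{j=1}^ND_j^n,\qquad X_i:=\xi_i+x_i=x_i(1+D_i)+\sum_{j=1}^Ns_{ij}.$$
The operator $H$ commutes with permutations. By Lemma~\ref{lem:Dunkl}, it also commutes with $D_i$, and $[x_i,H]=\sum_{n\geq1}(-D_i)^{n-1}=(1+D_i)^{-1}$. Therefore
$$[X_i,H]=[x_i,H]\,(1+D_i)=1,$$
and so $[X_i^k,H]=kX_i^{k-1}$. Summing over $i$ and using \eqref{eq:HX}, we obtain $\varphi\,R(N)=0$, where
$$R(u):=[\mcA_{k+1}(u)^\perp,\mcC(u)^\perp]-k\,\mcA_k(u)^\perp.$$

For a fixed $f\in\mcS$, the element $R(u)\cdot f$ belongs to $\mcS[u]$. Since $\varphi$ is injective in degrees at most $N$, this polynomial vanishes at $u=N$ for all large $N$, and hence identically. Thus $R(u)=0$, which is the adjoint of the desired identity.
\end{proof}

\begin{cor}\label{cor:mixed}
For $\ell,m\geq1$, we have
$$[\mcC_{-m},\mcC_\ell]=\delta_{\ell,m}\qquad\text{and}\qquad[\mcC_{-m},\mcC_0]=\begin{cases}m\,\mcC_{-(m-1)}&\text{if }m\geq2,\\0&\text{if }m=1.\end{cases}$$
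\end{cor}
\begin{proof}
Consider the power series in $z^{-1}$
$$F:=\sum_{k\geq0}\frac{\mcA_k(u)}{(z+u)^k}=(z+u)\,\pi(z-\Lambda_Y-Y_-)^{-1}\iota=\Big(1+\frac uz\Big)\sum_{k\geq0}\tN_k\,z^{-k}.$$
Theorem~\ref{thm:key} says that $F$ is killed by the derivation $[\mcC(u),\,\cdot\,]+\partial/\partial z$. This derivation then kills every power of $1-F$, and hence also
$$\log F=\log\Big(1+\frac uz\Big)+\sum_{m\geq1}(-1)^m\,\mcC_{-m}\,z^{-m-1}.$$
Explicitly,
$$\sum_{m\geq1}(-1)^m[\mcC_{-m},\mcC(u)]\,z^{-m-1}=\sum_{m\geq1}(-u)^mz^{-m-1}+\sum_{m\geq2}(-1)^mm\,\mcC_{-(m-1)}\,z^{-m-1}.$$
It remains to extract the coefficient of $u^\ell z^{-m-1}$ for each $\ell\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a partition $\lambda$. With the scalars of Proposition~\ref{prop:diag}, set
$$T_\lambda:=\sum_{\ell\geq1}c_\ell(\lambda)\,\mcC_\ell.$$
Since the terms of $\mcC_\ell$ have degree at least $\ell$, both $T_\lambda$ and $\exp(T_\lambda)$ are operators on $\mcSh$.

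\begin{prop}\label{prop:creation}
We have $\mcJ_\lambda=\exp(T_\lambda)\cdot1$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:mixed}, the commutator $[\mcC_{-m},T_\lambda]$ is the scalar $c_m(\lambda)$. Hence
$$\mcC_{-m}\exp(T_\lambda)\cdot1=\exp(T_\lambda)\big(\mcC_{-m}+c_m(\lambda)\big)\cdot1=c_m(\lambda)\exp(T_\lambda)\cdot1.$$
So $\exp(T_\lambda)\cdot1$ and $\mcJ_\lambda$ are joint eigenvectors with the same eigenvalues, and both have constant term $1$. Their difference is zero by Lemma~\ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator $K:=\sum_{\ell\geq1}\mcC_\ell(\bfq)\,\mcC_{-\ell}(\bfp)$ acts on power series in $\bfq$ whose coefficients are polynomials in $\bfp$. It strictly raises the degree in $\bfq$, so $\exp(K)$ is well defined. By Proposition~\ref{prop:diag}, for every $g\in\mcSh$,
$$K\cdot\big(\mcJ_\lambda(\bfp)\,g(\bfq)\big)=\mcJ_\lambda(\bfp)\,(T_\lambda\cdot g)(\bfq).$$
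Together with Proposition~\ref{prop:creation}, this gives
$$\exp(K)\cdot\mcJ_\lambda(\bfp)=\mcJ_\lambda(\bfp)\,\big(\exp(T_\lambda)\cdot1\big)(\bfq)=\mcJ_\lambda(\bfp)\,\mcJ_\lambda(\bfq).$$
By \eqref{eq:G_J}, the two sides of \eqref{eq:main} agree on a basis of $\mcS$. The statement about $\nabla$ follows, because each of the three exponentials in \eqref{eq:def_G} is the identity plus terms which lower the degree.
\end{proof}

\begin{remark}
Proposition~\ref{prop:creation} is a form of the construction of Jack characters in \cite{BDD}: it can also be deduced from \cite[Corollary 4.2 and Proposition 4.6]{BD25} by Taylor's formula. In \cite{BD25} that construction is used to obtain the mixed commutators. Here the implication goes the other way.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:Heis}}
The operators with negative indices commute, since they are diagonal in the basis $(\mcJ_\lambda)$. The relations with exactly one negative index are those of Corollary~\ref{cor:mixed}. It remains to prove that, for $k,\ell\geq1$, the operators
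$$[\mcC_k,\mcC_\ell]\qquad\text{and}\qquad[\mcC_0,\mcC_\ell]-(\ell+1)\,\mcC_{\ell+1}$$
are zero. Let $\mcO$ be either of them. For $m\geq1$, the Jacobi identity and Corollary~\ref{cor:mixed} give
$$[\mcC_{-m},[\mcC_k,\mcC_\ell]]=0,\qquad[\mcC_{-m},[\mcC_0,\mcC_\ell]]=[[\mcC_{-m},\mcC_0],\mcC_\ell]=(\ell+1)\,\delta_{m,\ell+1}.$$
Hence $\mcO$ commutes with every $\mcC_{-m}$, and $f:=\mcO\cdot\mcJ_\lambda$ satisfies $\mcC_{-m}\cdot f=c_m(\lambda)f$. All the terms of $\mcO$ have positive degree, so $f$ has constant term $0$. By Lemma~\ref{lem:unique}, $f=0$. As this holds for every $\lambda$, we conclude that $\mcO=0$.\qed

\end{document}
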